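\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{The extrema of random 1D landscapes as a determinantal process.
Application to the number of valleys and to the largest barrier of the toy model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Le Doussal and Monthus obtained the joint law of the extrema separated by barriers larger than $\Gamma$ for two families of Langevin landscapes: the stationary ones, and the toy model made of a Brownian potential and a quadratic well. We treat a general force, depending on both energy and position. The extrema form a determinantal point process, and we give its kernel in terms of linear first-passage problems in a strip of width $\Gamma$. For a Brownian potential in any smooth external potential, we prove that the number of barriers is a sum of independent Bernoulli variables. For the toy model, the generating function of the number of valleys is obtained exactly at every scale, as the connection coefficient of a deformed Airy equation. At small rescaled barrier $\gamma$, this number has mean $\pi^2/(3\gamma^3)$, variance $(2\pi^2-3)/(9\gamma^3)$, Gaussian fluctuations and an explicit large deviation function. We also derive both tails of the distribution of the largest barrier, with their prefactors. They correct the two published exponents.
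\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

At low temperature $T$ and large time $t$, a particle in a one-dimensional random potential $U(x)$ is trapped only by barriers larger than $\Gamma=T\ln t$. The real-space renormalization group (RSRG) \cite{fisher,sinai,review} removes the smaller barriers and leaves an alternating sequence of deep minima and maxima. These are the $\Gamma$-extrema of Neveu and Pitman \cite{np}.

Le Doussal and Monthus \cite{ldm} studied this sequence for the landscapes
\begin{equation}
\frac{dU}{dx}=F[U(x),x]+\eta(x),\qquad \overline{\eta(x)\eta(x')}=2\delta(x-x').
\label{langevin}
\end{equation}
They wrote its measure as a product of blocks, one for each pair of consecutive extrema. The blocks obey a nonlinear flow equation in $\Gamma$. It was solved when the problem reduces to an $x$-independent Schr\"odinger operator, in particular for $F=F[U]$ and for $F=\mu x$.

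Two difficulties remain. The first is the case of a general force. The second is that, even when the blocks are known, a global observable involves a sum over an arbitrary number of them. We address both by studying the correlations of extrema that need not be consecutive. These are much simpler than the blocks.

\subsection{Definition and known properties of the toy model}

The toy model \cite{villain} is
\begin{equation}
U(x)=\frac{\mu}{2}x^2+B(x),\qquad \overline{(B(x)-B(y))^2}=2|x-y|,
\label{toy}
\end{equation}
where $B$ is a two-sided Brownian motion. After rescaling, its only parameter is $\gamma=(\mu/2)^{1/3}\Gamma$. The law of its absolute minimum is due to Groeneboom \cite{groeneboom}. Two global observables were considered in Ref.~\cite{ldm}.

The first is the number $N$ of valleys at scale $\Gamma$. It counts the metastable states of the particle, and $2N-1$ counts the domain walls of a random field Ising chain in a field gradient. A rough argument gave $N\propto\gamma^{-3}$ for small $\gamma$, and the integrals defining the law of $N$ were judged intractable.

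The second is the largest rescaled barrier $\gamma_{\max}$, which fixes the equilibration time within the RSRG. An exact integral was found for its distribution, from which the behaviors $\ln\Prob(\gamma_{\max}>\gamma)\simeq-\frac32\gamma^{3/2}$ and $\ln\Prob(\gamma_{\max}<\gamma)\simeq-2\zeta(3)/\gamma^3$ were extracted.

\subsection{Related works}

Brownian motion with constant drift was treated rigorously by Faggionato \cite{faggionato}. Schehr and Le Doussal \cite{sld} applied the RSRG to Bessel processes and to continuous time random walks. Monthus recently extended it to diffusions with a general force and diffusion coefficient, to nearest-neighbor walks \cite{monthus1} and to run-and-tumble trajectories \cite{monthus2}. There is a parallel literature on drawdowns \cite{llz,sv}. In persistent homology, the number of $\Gamma$-extrema counts the bars longer than $\Gamma$, and Perez \cite{perez} studied its moments, notably for L\'evy processes. The exact laws in these works concern processes that are homogeneous in $x$.

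Several of our tools are borrowed. Borodin \cite{borodin} showed that loop-free Markov chains are determinantal (see also \cite{bdf}); our contribution on this point is the explicit kernel. The link between one-dependent hard-core processes and hard-core gases goes back to Shearer \cite{temmel}. The path-switching argument is that of Karlin and McGregor \cite{km}. Real zeros of chain polynomials were deduced from total positivity by Br\"and\'en and Saud Maia Leite \cite{branden}. The identification of a Fredholm determinant with a connection coefficient is due to Jost and Pais \cite{jost}.

\subsection{Goal and Results}

Our goal is to solve the whole class (\ref{langevin}) in a form that gives access to global observables. We obtain the following results.

(A) For any continuously differentiable force $F[U,x]$ growing at most linearly in $U$, all joint correlations of the positions and energies of the $\Gamma$-minima and $\Gamma$-maxima are determinants, Eq.~(\ref{det}). The kernel involves only the propagator of (\ref{langevin}) and its exit densities from a strip of width $\Gamma$.

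(B) If $U=f+B$ with any $f$ of class $C^2$, and the number of $\Gamma$-maxima has a finite mean, this number is distributed as a sum of independent Bernoulli variables, Eq.~(\ref{bernoulli}).

(C) For the toy model, let
\begin{equation}
k(p)=\pi\left[\Ai(p)\Bi(p+\gamma)-\Bi(p)\Ai(p+\gamma)\right],
\label{defk}
\end{equation}
and let $\psi$ be the solution on the real line of
\begin{equation}
\psi''(\lambda)=\left[-i\lambda+\frac{z-1}{k(i\lambda)^2}\right]\psi(\lambda),
\qquad \lim_{\lambda\to+\infty}\frac{\psi(\lambda)}{\Ai(e^{-i\pi/6}\lambda)}=1 .
\label{ode}
\end{equation}
Then, for every $\gamma>0$ and every complex $z$,
\begin{equation}
\overline{z^{N-1}}=\lim_{\lambda\to-\infty}\frac{\psi(\lambda)}{\Ai(e^{-i\pi/6}\lambda)} .
\label{main}
\end{equation}

(D) As $\gamma\to0$, the number $N$ satisfies a central limit theorem with
\begin{equation}
\overline N\simeq\frac{\pi^2}{3\gamma^3},\qquad
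\overline{N^2}-\overline N^2\simeq\frac{2\pi^2-3}{9\gamma^3},
\label{meanvar}
\end{equation}
and a large deviation principle governed by the function (\ref{Lambda}).

(E) The tails of the largest barrier are
\begin{align}
\Prob(\gamma_{\max}\ge\gamma)&\simeq 8\sqrt{\frac{\pi}{3}}\left(\frac{\gamma}{3}\right)^{3/4}e^{-8(\gamma/3)^{3/2}}
&&(\gamma\to\infty),\label{large}\\
\Prob(\gamma_{\max}<\gamma)&\simeq\frac{1}{\sqrt2}\left(\frac{\pi}{\gamma}\right)^{3/2}
\exp\left(-\frac{\pi^2\ln2-\frac32\zeta(3)}{\gamma^3}\right)
&&(\gamma\to0).\label{small}
\end{align}
Here and below, $\simeq$ means that the ratio tends to one. The constants $3/2$ and $2\zeta(3)\approx2.404$ of Ref.~\cite{ldm} must therefore be replaced by $8/3^{3/2}\approx1.540$ and $\pi^2\ln2-\frac32\zeta(3)\approx5.038$.

Sections \ref{general} and \ref{external} establish (A) and (B). Section \ref{valleys} establishes (C) and (D), and Section \ref{barrier} establishes (E). Section \ref{twopot} shows that counting valleys realizes the Liouville solutions with two different potentials, whose meaning was left open in Ref.~\cite{ldm}. The longer proofs are in the appendices.

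\section{Correlations of extrema for an arbitrary Langevin landscape}
\label{general}

\subsection{Initial and renormalized landscapes}

We consider (\ref{langevin}) on $[x_L,x_R]$, with $U(x_L)=u_L$ and $F$ as in (A). Write $F=-\partial_UW$. By the formulas of Girsanov and It\^o, the law of $U$ has the density
\begin{equation}
\Omega=\exp\left(-\frac12\Big[W(U(x),x)\Big]_{x_L}^{x_R}
+\int_{x_L}^{x_R}dx\left(\frac12\partial_xW-\frac12\partial_UF-\frac14F^2\right)\right)
\label{girsanov}
\end{equation}
with respect to the Brownian case $F=0$. This weight is defined for any continuous piece of path, and it is multiplicative when pieces are joined.

A point $x$ is a $\Gamma$-maximum if there are $l<x<r$ with $U(l)=U(r)=U(x)-\Gamma$ and $U\le U(x)$ on $[l,r]$. The closest such $l$ and $r$ are its \emph{feet}, and the paths on $[l,x]$ and $[x,r]$ are its \emph{wings}. A $\Gamma$-minimum is a $\Gamma$-maximum of $-U$. These are the extrema of the renormalized landscape of Ref.~\cite{ldm}, except that the infinite walls used there may add a first and a last minimum. For the toy model on the full line there is no difference.

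We label an extremum by $\xi=(\sigma,x,u,r)$, where $u=U(x)$, $\sigma=+$ for a maximum and $\sigma=-$ for a minimum. Its feet have the energy $u-\sigma\Gamma$.

\subsection{Brownian wings}

Let $R$ be the modulus of a three-dimensional Brownian motion started at the origin, each component having variance $2x$. Stop it when it reaches $\Gamma$, after a length $\tau$. We denote by $\mathbf n$ the law of this path multiplied by $1/\Gamma$. We use three classical facts about the case $F=0$.

(i) The measure $\mathbf n$ is invariant under $R(s)\to\Gamma-R(\tau-s)$. It is the limit as $\delta\to0$ of $\delta^{-1}$ times the measure of the Brownian paths that start at $\delta$ and leave $]0,\Gamma[$ through $\Gamma$ \cite{ry}.

(ii) The excursions below the running maximum form a Poisson process indexed by the value $u$ of this maximum. Those reaching the depth $\Gamma$, stopped at this depth, have the intensity $du\,\mathbf n$ (It\^o and Williams, see \cite{ry}).

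(iii) The $\Gamma$-maxima of a two-sided Brownian motion, together with their two wings read from the top, have the intensity $dx\,\mathbf n\otimes\mathbf n$. Beyond the feet, the increments are independent Brownian motions. This is the Palm form of the renewal theorem of Ref.~\cite{np}, the left side following by reversal of $x$.

\subsection{Three linear quantities}

For a general force we define:
\begin{itemize}
\item $Z(y,v;x,u)$, the density of $U(x)=u$ given $U(y)=v$.
\item $J_\sigma(y,v;x,u)\,dx$, the probability that the path started from $U(y)=v$ first leaves the open strip between $u-\sigma\Gamma$ and $u$ through the level $u$, in $dx$. It is zero if $v$ is outside the strip.
\item $C(x,u;x',u\pm\Gamma)\,dx'=\mathbf n\big[\Omega\,;\,x+\tau\in dx'\big]$, where $\Omega$ is evaluated on the path $u\pm R(\cdot-x)$.
\end{itemize}
By (i), $C$ is the exit density through one side of the strip, differentiated with respect to the starting energy at the other side. All three quantities thus belong to the linear Fokker--Planck problem, either free or absorbed at two fixed levels.

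Start the landscape from $U(y)=v$. In (iii), take the left foot $l$ as the integration variable instead of $x$, and reverse the left wing by (i). Then multiply by $\Omega$. It factorizes over $[y,l]$, the two wings, and the remaining path, whose weight averages to one. The mean density of the extrema with $l>y$ is therefore
\begin{equation}
A(y,v;\xi)=\int_y^x dl\;Z(y,v;l,u-\sigma\Gamma)\,C(l,u-\sigma\Gamma;x,u)\,C(x,u;r,u-\sigma\Gamma).
\label{defA}
\end{equation}
We also need the points $\xi$ that are followed by a right wing, and such that the path stays inside the strip on all of $[y,x[$. By (ii) and the same factorization, their mean density is
\begin{equation}
A_0(y,v;\xi)=J_\sigma(y,v;x,u)\,C(x,u;r,u-\sigma\Gamma).
\end{equation}

\subsection{Explicit correlations}

The one-point density is $\rho(\xi)=A(x_L,u_L;\xi)$.

Whether $\xi'$ is an extremum is decided by the path up to its right foot $r'$. Almost surely no extremum lies in $]x',r']$, so the successive right feet are increasing stopping times. At $r'$ the landscape restarts from $v'=u'-\sigma'\Gamma$.

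To find the later extrema, suppose that $\xi'$ is a maximum, the other case being symmetric. Take a point $x>r'$ followed by a right wing of type $\sigma$, and follow the path backwards from $x$ to $r'$. There are three possibilities.
\begin{enumerate}
\item The path crosses $u$ before reaching $u-\sigma\Gamma$. Then $x$ is not an extremum.
\item The path reaches $u-\sigma\Gamma$ first. Then $x$ is an extremum with $l>r'$, counted by $A$.
\item The path stays in the strip. Continuing backwards from $r'$ to $x'$, it rises from $v'$ to $v'+\Gamma$ without going below $v'$. It therefore leaves the strip through the top. So $x$ is an extremum if $\sigma=-$, and is not one if $\sigma=+$.
\end{enumerate}
Given the path up to $r'$, the mean density of all later extrema is thus
\begin{equation}
Q(\xi',\xi)=\theta(x-r')\left[A(r',v';\xi)+\delta_{\sigma,-\sigma'}A_0(r',v';\xi)\right].
\label{defQ}
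\end{equation}
Applying the strong Markov property at $r_{n-1},\dots,r_1$ in turn, we obtain the $n$-point density for $x_1<\dots<x_n$:
\begin{equation}
\rho_n(\xi_1,\dots,\xi_n)=\rho(\xi_1)\,Q(\xi_1,\xi_2)\cdots Q(\xi_{n-1},\xi_n).
\label{product}
\end{equation}

For any matrix with $Q_{ij}=0$ when $i\ge j$, one has the identity \cite{borodin}
\begin{equation}
\det\left[\beta_i\alpha_j-Q_{ij}\right]_{i,j=1}^n=\alpha_1Q_{12}Q_{23}\cdots Q_{n-1,n}\beta_n .
\label{lemma}
\end{equation}
To prove it, rescale the rows so that $\beta_i=1$, and subtract from each row the next one. The first column then contains only $\alpha_1$, in the last row. Its minor is triangular, with diagonal entries $-Q_{i,i+1}$. The case of a vanishing $\beta_i$ follows by continuity.

Equation (\ref{product}) now becomes result (A):
\begin{equation}
\rho_n(\xi_1,\dots,\xi_n)=\det\left[\rho(\xi_j)-Q(\xi_i,\xi_j)\right]_{i,j=1}^n .
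\label{det}
\end{equation}
These correlations determine the law, because the number of extrema has all its exponential moments. For $F=0$ this holds since the right feet form a renewal process. For general $F$ it follows from H\"older's inequality, since linear growth gives $\Omega$ a finite moment of some order larger than one.

As a check, take $F=0$ and set $q=\Gamma\sqrt p$. After integration over $(x,u)$, the Laplace transform of (\ref{defQ}) in $r-r'$ is $1/\sinh^2q$ for $\sigma=\sigma'$, and $\cosh q/\sinh^2q$ for $\sigma=-\sigma'$. These are the even and odd parts of the known renewal series $\sum_{n\ge1}\cosh^{-n}q$ \cite{np}.

\section{Brownian landscape in an arbitrary external potential}
\label{external}

\subsection{Mapping onto a gas of hard rods}

Let $U=f+B$, so that $F=f'(x)$. The densities $C$ no longer depend on the energy. We write them $C_\uparrow(l,x)$ and $C_\downarrow(x,r)$, and set
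\begin{equation}
\nu(l,r)=\int_l^r dx\;C_\uparrow(l,x)\,C_\downarrow(x,r),
\end{equation}
with $\nu=0$ for $r<l$. Since $U(l)=U(r)$, the weight of the two wings is
\begin{equation}
\Omega=\exp\left(-\int_l^r dx\left[\frac12f''(x)\,\big(U(x)-U(l)\big)+\frac14f'(x)^2\right]\right).
\label{wingweight}
\end{equation}

Represent each $\Gamma$-maximum by the rod $[l,r]$. Between two maxima the term $A_0$ is absent. Keep $l$ fixed in (\ref{defA}) and integrate over the energies, so that each factor $Z$ gives one. Then (\ref{product}) says that the $n$-point density of the rods is $\prod_i\nu(l_i,r_i)$ if they are disjoint, and zero otherwise.

Let $M$ be the number of $\Gamma$-maxima on an interval or on the full line, and assume that $m=\overline M=\iint\nu$ is finite. From now on $t=z-1$. Expanding $(1+t)^M$ gives
\begin{equation}
G(z)\equiv\overline{z^M}=\sum_{n\ge0}t^n\int_{l_1<r_1<\dots<l_n<r_n}\prod_{i=1}^n\nu(l_i,r_i)\,dl_i\,dr_i .
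\label{rods}
\end{equation}
This is the grand partition function of hard rods with activity $t\nu$. The coefficient of $t^n$ is at most $m^n/n!$, so $G$ is entire.

For rods ordered by their left ends, (\ref{lemma}) gives $\det[\theta(r_i-l_j)]=\prod_i\theta(l_{i+1}-r_i)$. Hence (\ref{rods}) is the Fredholm determinant of the kernel $\theta(r-l')$ with respect to the measure $\nu$. Its expansion in cycles reads
\begin{equation}
\ln G=\sum_{n\ge1}\frac{(-1)^{n+1}}{n}t^nT_n,\qquad
T_n=\int\prod_{i=1}^n\nu(l_i,r_i)\,\theta(r_i-l_{i+1})\,dl_i\,dr_i,\qquad l_{n+1}=l_1 .
\label{traces}
\end{equation}

\subsection{Decomposition into Bernoulli variables}

The kernel is not symmetric, so its spectrum need not be real. However, $\nu$ is totally nonnegative, because two paths cannot exchange their order without meeting. In Appendix \ref{apptp} we deduce result (B):
\begin{equation}
G(z)=\prod_{j\ge1}\left(1-\kappa_j+\kappa_jz\right),\qquad 0\le\kappa_j\le1,\qquad\sum_j\kappa_j=m .
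\label{bernoulli}
\end{equation}
The same statement holds for minima, by $f\to-f$.

The standard properties of such sums \cite{pitman} then hold for every $f$ and $\Gamma$. The sequence $\Prob(M=n)$ is log-concave, and $\mathrm{Var}\,M\le m$. The distribution function of the standardized $M$ differs from the Gaussian one by $O((\mathrm{Var}\,M)^{-1/2})$, with an absolute constant. Finally,
\begin{equation}
1-e^{-m}\le\Prob(M\ge1)\le m .
\label{firstmoment}
\end{equation}

\section{Number of valleys in the toy model}
\label{valleys}

\subsection{Activity of the rods in terms of Airy functions}

By Brownian scaling we may take $f(x)=x^2$ and $\Gamma=\gamma$. Since $U\to+\infty$ on both sides, $N=M+1$. Equation (\ref{wingweight}) gives
\begin{equation}
\nu(l,r)=e^{-(r^3-l^3)/3}\,h(r-l),
\label{nutoy}
\end{equation}
where $h(s)$ is the density of the total length of two wings, each weighted by $e^{-\int R}$.

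Let $K(p,p')=\pi[\Ai(p)\Bi(p')-\Bi(p)\Ai(p')]$, so that $k(p)=K(p,p+\gamma)$. By (i) and the Feynman--Kac formula, one wing contributes $\lim_{\delta\to0}\delta^{-1}K(p,p+\delta)/k(p)=1/k(p)$ to the Laplace transform. Therefore
\begin{equation}
\int_0^\infty ds\,e^{-ps}h(s)=\frac1{k(p)^2}.
\end{equation}
Integrating (\ref{nutoy}) at fixed $s=r-l$, and using (\ref{modulus}), we find the finite mean
\begin{equation}
m=\overline N-1=\int_0^\infty ds\,h(s)\sqrt{\frac\pi s}\,e^{-s^3/12}
=\frac\pi2\int_{-\infty}^{+\infty}d\lambda\,\frac{\Ai(i\lambda)^2+\Bi(i\lambda)^2}{k(i\lambda)^2}.
\label{mean}
\end{equation}

\subsection{Exact generating function}

In the cyclic product (\ref{traces}) the cubic exponentials can be regrouped:
\begin{equation}
T_n=\int\prod_{i=1}^nh(r_i-l_i)\,\Delta(r_i,l_{i+1})\,dl_i\,dr_i,\qquad
\Delta(r,l)=\theta(r-l)\,e^{-(r^3-l^3)/3}.
\end{equation}
The function $\Delta$ is integrable on the plane, and $k(i\lambda)^{-2}$ is integrable on the line by (\ref{hadamard}). We may thus insert $h(s)=\int\frac{d\lambda}{2\pi}e^{i\lambda s}k(i\lambda)^{-2}$ and exchange the integrals:
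\begin{equation}
T_n=\int\prod_{j=1}^n\frac{d\lambda_j}{k(i\lambda_j)^2}\,g(\lambda_j,\lambda_{j+1}),\qquad
g(\lambda,\lambda')=\frac1{2\pi}\iint dr\,dl\;e^{i\lambda r-i\lambda'l}\Delta(r,l),
\label{tracesF}
\end{equation}
with $\lambda_{n+1}=\lambda_1$.

Since $(\partial_r+r^2)\Delta=\delta(r-l)$, the bounded function $g$ satisfies $(-\partial_\lambda^2-i\lambda)g=\delta(\lambda-\lambda')$. The homogeneous solutions bounded at $+\infty$ and at $-\infty$ are respectively the multiples of
\begin{equation}
\phi_+(\lambda)=\Ai(e^{-i\pi/6}\lambda),\qquad\phi_-(\lambda)=\Ai(-e^{i\pi/6}\lambda).
\end{equation}
Their Wronskian is $\phi_-'\phi_+-\phi_-\phi_+'=-\sqrt3\,\Ai(0)\Ai'(0)=1/(2\pi)$. Hence
\begin{align}
g(\lambda,\lambda')&=2\pi\phi_+(\lambda)\phi_-(\lambda')-\theta(\lambda'-\lambda)S(\lambda,\lambda'),\\
S(\lambda,\lambda')&=2\pi\left[\phi_+(\lambda)\phi_-(\lambda')-\phi_-(\lambda)\phi_+(\lambda')\right].
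\end{align}

By (\ref{tracesF}), $G$ is also the Fredholm determinant of $g$ with respect to $d\lambda/k(i\lambda)^2$. The kernel $g$ is again of the form (\ref{lemma}). This gives every factorial moment:
\begin{equation}
\overline{\binom{N-1}{n}}=2\pi\int_{\lambda_1<\dots<\lambda_n}
\phi_-(\lambda_1)\,S(\lambda_1,\lambda_2)\cdots S(\lambda_{n-1},\lambda_n)\,\phi_+(\lambda_n)
\prod_{j=1}^n\frac{d\lambda_j}{k(i\lambda_j)^2}.
\label{moments}
\end{equation}

To sum the series, consider the Volterra equation
\begin{equation}
\psi(\lambda)=\phi_+(\lambda)+t\int_\lambda^\infty d\lambda'\,S(\lambda,\lambda')\frac{\psi(\lambda')}{k(i\lambda')^2}.
\end{equation}
Written for $\psi/\phi_+$, it has the kernel $S(\lambda,\lambda')\phi_+(\lambda')/\phi_+(\lambda)$. By (\ref{phibound}), this kernel is bounded for $\lambda\le\lambda'$, and it tends to $2\pi\phi_-(\lambda')\phi_+(\lambda')$ as $\lambda\to-\infty$. The iteration therefore converges uniformly for every $t$. As $\lambda\to-\infty$, its $n$-th term tends to $t^n$ times (\ref{moments}).

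On the diagonal, $S=0$ and $\partial_\lambda S=-1$, so $\psi$ solves (\ref{ode}). It is the only solution with this behavior at $+\infty$, since two such solutions have a zero Wronskian. This proves result (C).

\subsection{Limit of many valleys}

Define $H$ on $[0,\infty[$ by $H(\cosh q)=q^2/\sinh^2q$ for arguments larger than one, and by $H(\cos q)=q^2/\sin^2q$, $0\le q\le\pi/2$, otherwise. We prove in Appendix \ref{appthermo} that, for all $z>0$,
\begin{equation}
\lim_{\gamma\to0}\gamma^3\ln\overline{z^N}=\Lambda(z),\qquad
\Lambda'(z)=2\int_0^\infty d\vartheta\;H\!\left(\sqrt z\cosh\vartheta\right),\qquad\Lambda(1)=0 .
\label{Lambda}
\end{equation}
The convergence holds in a complex neighborhood of each $z>0$. Consequently $\gamma^3$ times the $n$-th cumulant of $N$ tends to $(z\partial_z)^n\Lambda$ at $z=1$.

The values $\Lambda'(1)=\pi^2/3$ and $\Lambda''(1)=-1/3-\pi^2/9$ give (\ref{meanvar}). By (\ref{bernoulli}), the central limit theorem holds with an error $O(\gamma^{3/2})$. Since $\Lambda(e^s)$ is finite and differentiable for all real $s$, the G\"artner--Ellis theorem \cite{dz} applies. Thus $\gamma^3N$ satisfies a large deviation principle with speed $\gamma^{-3}$ and rate function $n\mapsto\sup_{z>0}[n\ln z-\Lambda(z)]$. This is result (D).

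\section{Largest barrier of the toy model}
\label{barrier}

\subsection{Exact distribution}

The event $\gamma_{\max}<\gamma$ is the event $N=1$, whose probability is $G(0)$. At $z=0$, and in the variable $p=i\lambda$, Eq.~(\ref{ode}) reads $\partial_p^2\psi=(p+k^{-2})\psi$. It can be integrated.

Set $Y(p)=-\partial_1\ln K(p,p+\gamma)$, where $\partial_1$ acts on the first argument. The identities $\partial_1^2K=pK$ and $\partial_1\partial_2\ln K=K^{-2}$ give $Y^2-Y'=p+k^{-2}$. One solution is therefore the function $D$ with $D'/D=-Y$. Using $\Ai'(p)=-Y(p)\Ai(p)+\Ai(p+\gamma)/k(p)$, we normalize it as
\begin{equation}
D(p)=\Ai(p)\exp\left(\int_0^\infty\frac{\Ai(p+s+\gamma)}{\Ai(p+s)\,k(p+s)}\,ds\right),\qquad \mathrm{Re}\,p\ge0.
\label{defD}
\end{equation}
Through $D'/D=-Y$, it extends analytically and without zeros to $\mathrm{Re}\,p>-\pi^2/\gamma^2$. The integrand in (\ref{defD}) is $O(|p+s|^{1/2}e^{-2\gamma\mathrm{Re}\sqrt{p+s}})$, so $D/\Ai\to1$ at infinity in this half-plane.

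Now compare the solution $D(i\lambda)\int_\lambda^\infty D(i\lambda')^{-2}d\lambda'$ with the same expression built from $\Ai$, which is a multiple of $\phi_+$. By (\ref{airy}), their ratio tends to one as $\lambda\to+\infty$. Taking $\lambda\to-\infty$ and using (\ref{main}) and (\ref{modulus}), we get
\begin{equation}
\Prob(\gamma_{\max}<\gamma)=\int_{-\infty}^{+\infty}\frac{d\lambda}{2\pi}\frac1{D(i\lambda)^2}.
\label{exactbarrier}
\end{equation}
This is the integral found in Ref.~\cite{ldm}, which provides an independent check of (\ref{main}). The two limits were evaluated there by expanding the integrand at fixed $\lambda$. That expansion is not uniform, because the relevant saddle points lie at $p=\gamma/3$ and $p=-\pi^2/(4\gamma^2)$.

\subsection{Large barriers}

By (\ref{firstmoment}), $\Prob(\gamma_{\max}\ge\gamma)\simeq m$ whenever $m\to0$. We move the contour in (\ref{mean}) to $\mathrm{Re}\,p=p_0=\gamma/3$, which is allowed by (\ref{modulus}) and (\ref{hadamard}). Put $p=p_0+i\gamma^{1/4}\omega$. At fixed $\omega$, the integrand, including the factor $\pi/2$, is equivalent by (\ref{airy}) to
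\begin{equation}
2\sqrt{p+\gamma}\;e^{\Sigma(p)},\qquad\Sigma(p)=\frac83p^{3/2}-\frac43(p+\gamma)^{3/2}.
\end{equation}
One has $\Sigma(p_0)=-8p_0^{3/2}$, $\Sigma'(p_0)=0$ and $\Sigma''(p_0)=3/(2\sqrt{p_0})$. The cubic term is $O(\gamma^{-3/4})$.

To dominate the integrand, note that $|\Ai^2+\Bi^2|$ is largest at $\omega=0$ by (\ref{modulus}). In (\ref{hadamard}), for $\gamma\ge1$ and $n\le\gamma^{3/2}$, we have $p_0+E_n\le12\gamma$. Hence
\begin{equation}
\left|\frac{k(p_0)}{k(p)}\right|^2\le\left(1+\frac{\omega^2}{144\gamma^{3/2}}\right)^{-\lfloor\gamma^{3/2}\rfloor}
\le\frac1{1+\omega^2/288}.
\end{equation}
Dominated convergence gives $m\simeq4\sqrt{p_0}\,\sqrt{2\pi/\Sigma''(p_0)}\,e^{\Sigma(p_0)}$, which is (\ref{large}).

\subsection{Small barriers}

The saddle-point evaluation of (\ref{exactbarrier}) is carried out in Appendix \ref{appsmall}. It yields (\ref{small}), where the constant in the exponent is $2I$, with
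\begin{equation}
I=2\int_0^\infty dq\,q^2(\coth q-1)+2\int_0^{\pi/2}dq\,q^2\cot q
=\zeta(3)+\left(\frac{\pi^2}2\ln2-\frac74\zeta(3)\right).
\label{defI}
\end{equation}
The estimate of Ref.~\cite{ldm} corresponds to the first integral alone.

The hard-rod calculation confirms this constant by a different route. Setting $y=\sqrt z\cosh\vartheta$ in (\ref{Lambda}) and integrating over $0<z<1$, one finds
\begin{equation}
-\Lambda(0^+)=4\int_0^1dy\,yH(y)+4\int_1^\infty dy\left(y-\sqrt{y^2-1}\right)H(y)=2I .
\end{equation}

\section{Solutions of the RSRG equations with two potentials}
\label{twopot}

For a Schr\"odinger measure with potential $V$, let $K(u,v)$ now denote the solution of $\partial_v^2K=(V(v)+p)K$ with $K=0$ and $\partial_vK=1$ at $v=u$. We take $p$ real and such that $K>0$ for $u<v$. The Laplace transform of the block found in Ref.~\cite{ldm} is
\begin{equation}
B_\Gamma(u,v)=\frac1{K(u,u+\Gamma)}\exp\left(-\int_{u+\Gamma}^vdv'\,\partial_2\ln K(v'-\Gamma,v')\right).
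\label{block}
\end{equation}
It was shown there that (\ref{block}) solves the RSRG equation whenever $\ln K$ solves the Liouville equation $\partial_1\partial_2\ln K=K^{-2}$. The general solution involves two potentials $V_L$ and $V_R$. The authors asked whether choices other than $V_L=V_R=V+p$ describe sensible landscapes.

Give each maximum present at a scale $\Gamma_0$ a fugacity $0<z<1$. This multiplies the blocks $B_{\Gamma_0}$ by $\sqrt z$ and defines a positive measure on landscapes. We claim that its flow for $\Gamma\ge\Gamma_0$ is the Liouville solution with
\begin{equation}
V_L(u)=V(u)+p+\frac{1-z}{K(u,u+\Gamma_0)^2},\qquad
V_R(v)=V(v)+p+\frac{1-z}{K(v-\Gamma_0,v)^2}.
\label{vlvr}
\end{equation}

Let $a=-\partial_1\ln K$, $b=\partial_2\ln K$ and $c=\sqrt z/K$, all taken at $(u,u+\Gamma_0)$, so that $c'=(a-b)c$. Consider the system
\begin{equation}
y_1'=-ay_1+cy_2,\qquad y_2'=-cy_1+by_2 .
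\end{equation}
Differentiation gives $y_1''=(a^2-a'-c^2)y_1=V_L(u)y_1$ and $y_2''=(b^2+b'-c^2)y_2=V_R(u+\Gamma_0)y_2$. The determinant of two solutions $y,\hat y$ is proportional to $1/c$, and we choose it equal to $1/c$. Both pairs $(y_i,\hat y_i)$ then have Wronskian one. It follows that the logarithm of
\begin{equation}
\tilde K(u,v)=y_1(u)\,\hat y_2(v-\Gamma_0)-\hat y_1(u)\,y_2(v-\Gamma_0)
\end{equation}
solves the Liouville equation.

On the line $v=u+\Gamma_0$ we have $1/\tilde K=c$ and $\partial_2\ln\tilde K=b$. The block (\ref{block}) built from $\tilde K$ therefore starts from $\sqrt zB_{\Gamma_0}$. On a bounded range of energies, the RSRG equation is locally Lipschitz in the supremum norm, so its solution is unique. The weighted blocks are bounded by the unweighted ones, so $\tilde K$ never vanishes. This proves the claim.

We do not assert that these are the only realizations of $V_L\ne V_R$; first-order systems of this type also arise for run-and-tumble trajectories, whose RSRG is studied in Ref.~\cite{monthus2}. For the toy model, $V(u)=u$, and the Schr\"odinger equation with potential $V_L$ is exactly (\ref{ode}) in the variable $u+p=i\lambda$.

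\appendix

\section{Total positivity and zeros of the generating function}
\label{apptp}

\subsection{Minors of the activity}

For $l_1<\dots<l_n$ and disjoint intervals $\mathcal I_1<\dots<\mathcal I_n$, we claim that
\begin{equation}
\det\left[\int_{\mathcal I_j}dr\,\nu(l_i,r)\right]_{i,j=1}^n\ge0 .
\label{tn}
\end{equation}
Unfold each pair of wings by setting $\hat U=U-U(l)$ on the left wing and $\hat U=2\Gamma-(U-U(l))$ on the right wing. Under $\Gamma^2\mathbf n\otimes\mathbf n$, the path $\hat U$ is a Bessel process from $0$ to $\Gamma$, followed by an independent one from $\Gamma$ to $2\Gamma$ that never returns to $\Gamma$. It is thus a continuous strong Markov process. The weight (\ref{wingweight}) is the exponential of the integral of a function of $(x,\hat U(x))$, because $U-U(l)=\min(\hat U,2\Gamma-\hat U)$.

Start $n$ independent copies at $l_1,\dots,l_n$. Up to the factor $\Gamma^{-2n}$, the determinant is the average of the product of their weights on the event that they end one in each interval, counted with the sign of the resulting permutation.

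If two paths meet, exchange the futures of the first pair that does so. This preserves the law and the product of the weights, and it reverses the sign. Such configurations therefore cancel \cite{km}. If no two paths meet, a path that starts later stays below the earlier ones and ends later. Only the identity permutation remains, which proves (\ref{tn}).

\subsection{Factorization}

Keep only the rods contained in $[-L,L]$, and cut this interval into cells $\mathcal I_i$. The matrix $\hat\nu_{ij}=\int_{\mathcal I_i}dl\int_{\mathcal I_j}dr\,\nu$ is totally nonnegative by (\ref{tn}). So is the matrix $\Theta$ with $\Theta_{ji}=1$ for $j\ge i$ and $0$ otherwise. Their product is then totally nonnegative, and such a matrix has only real nonnegative eigenvalues \cite{gk}.

By (\ref{lemma}), $\det(1+t\hat\nu\Theta)$ is the series (\ref{rods}) with the extra condition that $r_i$ and $l_{i+1}$ lie in different cells. Let the mesh tend to zero and $L$ to infinity. The coefficients converge to those of $G$ and are bounded by $m^n/n!$. So $G$ is a locally uniform limit of polynomials in $t$ with only negative zeros. Laguerre's theorem \cite{levin} then gives
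\begin{equation}
G=e^{\kappa_0t}\prod_{j\ge1}(1+\kappa_jt),\qquad\kappa_j\ge0,\qquad\sum_{j\ge0}\kappa_j=m .
\end{equation}

Given $\delta>0$, all rods except a set of $\nu$-measure less than $\delta$ lie in a bounded interval and have a length bounded below. Only finitely many such rods can be disjoint. For $t>0$, Eq.~(\ref{rods}) thus bounds $G$ by a polynomial times $e^{\delta t}$. Hence $\kappa_0=0$. Finally, $G(z)>0$ for $z>0$, so the zeros $z=1-1/\kappa_j$ are nonpositive and $\kappa_j\le1$. This proves (\ref{bernoulli}).

\section{The hard-rod gas at small $\gamma$}
\label{appthermo}

Set $\epsilon=\gamma^3$ and measure lengths in units of $\gamma^2$. The measure (\ref{nutoy}) becomes
\begin{equation}
h_\epsilon(r-l)\exp\left(-\int_l^rdy\,(\epsilon y)^2\right)dl\,dr,\qquad
e^{-\epsilon s}h_0(s)\le h_\epsilon(s)\le h_0(s).
\end{equation}
The bounds come from $0\le R\le\gamma$. The function $h_0$ has the Laplace transform $\hat h_0(w)=w/\sinh^2\sqrt w$.

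\subsection{Positive activity}

Let $t>0$, and consider first the homogeneous gas with activity $t\,h_0(s)e^{-cs}$, $c\ge0$. Its partition function $\Xi_L$ on a length $L$ is supermultiplicative, so $L^{-1}\ln\Xi_L$ converges. The Laplace transform of $\Xi_L$ is the geometric series $\sum_nP^{-n-1}[t\hat h_0(c+P)]^n$. The limit is the abscissa of convergence of this series, which is the positive root $P(c,t)$ of
\begin{equation}
P=t\,\hat h_0(c+P).
\label{pressure}
\end{equation}

Return to the toy model, and put $X=\epsilon y$. Cut the region $|X|\le X_0$ into cells of width $\delta$ in $X$. For $\epsilon<\delta$, the activity of the rods inside a cell lies between the homogeneous activities with $c=\max X^2+\delta$ and $c=\min X^2$.

Keeping only these rods bounds $G$ from below by the product of the partition functions of the cells. For an upper bound we drop the exclusion between different classes of rods, which multiplies this product by two kinds of factors.
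\begin{itemize}
\item At most one rod covers a given cut point. Each cut point thus contributes at most $1+t\int ds\,s\,h_0(s)=1+t/3$.
\item The rods lying in $|X|\ge X_0$ contribute at most $\exp\big(2t\epsilon^{-1}\int_{X_0}^\infty dX\,\hat h_0(X^2)\big)$.
\end{itemize}
Taking successively $\epsilon\to0$, $\delta\to0$ and $X_0\to\infty$, we obtain
\begin{equation}
\lim_{\epsilon\to0}\epsilon\ln G=\int_{-\infty}^{+\infty}dX\,P(X^2,t)\equiv\Lambda(z).
\label{lda}
\end{equation}

\subsection{Continuation to all $z>0$}

The two estimates above, with $X_0=0$, show that $\epsilon m$ is bounded. On compact subsets of the $z$-plane cut along $]-\infty,0]$, we have $|\ln(1+\kappa t)|\le\mathrm{const}\times\kappa$ for $0\le\kappa\le1$. By (\ref{bernoulli}), the analytic functions $\epsilon\ln G$ are therefore locally bounded there. Vitali's theorem extends their convergence from $z>1$ to the whole cut plane.

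To identify the limit, put $w=c+P$ and write (\ref{pressure}) as
\begin{equation}
c=w-t\hat h_0(w)=\hat h_0(w)\left(\cosh^2\sqrt w-z\right).
\end{equation}
For $z>0$, this function of $w$ is negative at $w=-\pi^2/4$ and tends to $+\infty$ with $w$. It is increasing if $t\ge0$ and convex if $t<0$. Each $c\ge0$ thus has a unique preimage $w>-\pi^2/4$, where the derivative is positive. So $P$ is real analytic for $c\ge0$ and $z>0$.

For large $c$ and bounded complex $t$, Eq.~(\ref{pressure}) is a contraction on $|P|\le1$, with $|P|\le|t|\hat h_0(c-1)$. The integral (\ref{lda}) is therefore real analytic for $z>0$, and it equals the limit there.

Finally, $\partial_tP=\hat h_0(w)\,\partial_cw$. With $y=\cosh\sqrt w$, for which $dw=2\hat h_0^{1/2}dy$ and $\hat h_0=H(y)$, we get
\begin{equation}
\Lambda'(z)=\int_0^\infty\frac{dc}{\sqrt c}\,\partial_tP=2\int_{\sqrt z}^\infty\frac{H(y)\,dy}{\sqrt{y^2-z}},
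\end{equation}
which is (\ref{Lambda}). In particular $\Lambda'(1)=2\int_0^\infty dq\,q^2/\sinh^2q=\pi^2/3$, and an integration by parts gives
\begin{equation}
\Lambda''(1)=\int_0^\infty dq\,\coth q\,\frac{d}{dq}\frac{q^2}{\sinh^2q}
=\int_0^\infty dq\left(\frac{q^2}{\sinh^4q}-\frac1{q^2}\right)=-\frac13-\frac{\pi^2}9 .
\end{equation}
The last integral is the continuation to $s=3$ of $\int_0^\infty dq\,q^{s-1}\sinh^{-4}q=\frac83\,2^{-s}(s-1)!\,[\zeta(s-3)-\zeta(s-1)]$.

\section{Saddle point for small barriers}
\label{appsmall}

Put $\epsilon=\gamma^3$ and $p=w/\gamma^2$. Then $Y(p)\,dp=\epsilon^{-1}y_\epsilon(w)\,dw$, where $y_\epsilon=-\chi'(0)$ and
\begin{equation}
\chi''(s)=(w+\epsilon s)\chi(s),\qquad\chi(0)=1,\qquad\chi(1)=0 .
\end{equation}
With $q=\sqrt w$, the solution at $\epsilon=0$ is $\chi_0=\sinh(q(1-s))/\sinh q$. The resolvent identity gives exactly
\begin{equation}
y_\epsilon=q\coth q+\epsilon\int_0^1ds\,s\chi_0^2-\epsilon^2\int_0^1ds\;s\chi_0\,\big(-\partial_s^2+w+\epsilon s\big)^{-1}(s\chi_0),
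\end{equation}
with Dirichlet conditions for the inverse. For $\mathrm{Re}\,w\ge-\pi^2/4$, the norm of this inverse is at most $1/|\pi^2+w|$, and $\int_0^1|s\chi_0|^2=O((1+|w|)^{-3/2})$. Hence, uniformly in this half-plane,
\begin{equation}
y_\epsilon=q\coth q+\frac\epsilon4\left(\frac1{q^2}-\frac1{\sinh^2q}\right)+O\!\left(\epsilon^2(1+|w|)^{-5/2}\right).
\label{weyl}
\end{equation}

The leading term vanishes at $w_*=-\pi^2/4$. Let $p_*=w_*/\gamma^2$. Then
\begin{equation}
\ln D(p_*)=\lim_{p\to+\infty}\left[\ln\Ai(p)+\int_{p_*}^pY\right].
\end{equation}
Insert (\ref{weyl}), with $q=\gamma\sqrt p$ at the upper end. Up to terms that vanish as $p\to\infty$, the contributions are as follows.
\begin{itemize}
\item The first term gives $\frac23p^{3/2}+I/\epsilon$, with $I$ defined in (\ref{defI}).
\item The second term has the primitive $\frac12[q\coth q-\ln(\sinh q/q)]$, and gives $\frac12\ln(4\gamma\sqrt p/\pi)$.
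\item The remainder gives $O(\epsilon)$.
\end{itemize}
Adding $\ln\Ai(p)$ from (\ref{airy}), we find
\begin{equation}
D(p_*)^{-2}=\frac{\pi^2}\gamma\,e^{-2I/\epsilon}\,\big(1+O(\epsilon)\big).
\label{height}
\end{equation}

We move the contour in (\ref{exactbarrier}) to $w=w_*+i\omega$. This is allowed because $D^{-2}$ is analytic between the two lines and decays like $\Ai^{-2}$. The derivative of $q\coth q$ with respect to $w$ equals $1/2$ at $w_*$. For small $\omega$ we therefore have
\begin{equation}
\ln\frac{D(p_*)^2}{D(p)^2}=\frac2\epsilon\int_{w_*}^{w_*+i\omega}dw\,y_\epsilon
=-\frac{\omega^2}{2\epsilon}+O\!\left(|\omega|+\frac{|\omega|^3}\epsilon\right).
\label{gauss}
\end{equation}

It remains to control the rest of the line. Multiplying the equation for $\chi$ by $\bar\chi$ gives $\mathrm{Im}\,y_\epsilon=\omega\int_0^1|\chi|^2$. For small $\epsilon$ and $\omega>0$, this is at least $c_0\min(\omega,1)$ with a fixed $c_0>0$. For $\omega\le1$ the bound follows by continuity. For $\omega\ge1$ it follows from (\ref{weyl}), since $\mathrm{Im}(q\coth q)$ is positive and tends to infinity.

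The real part of the left side of (\ref{gauss}) is thus at most $-c_0\min(\omega^2,|\omega|)/\epsilon$ on the whole line. Dominated convergence in the variable $\omega/\sqrt\epsilon$, with $d\lambda=d\omega/\gamma^2$, gives
\begin{equation}
G(0)\simeq\frac{D(p_*)^{-2}}{\sqrt{2\pi\gamma}} .
\end{equation}
Together with (\ref{height}), this is (\ref{small}).

\section{Useful properties of Airy functions}

We use the standard expansions \cite{dlmf}
\begin{equation}
\Ai(p)\simeq\frac{e^{-\frac23p^{3/2}}}{2\sqrt\pi\,p^{1/4}},\qquad
\Bi(p)\simeq\frac{e^{\frac23p^{3/2}}}{\sqrt\pi\,p^{1/4}},
\label{airy}
\end{equation}
which are uniform in closed subsectors of $|\arg p|<\pi$ and $|\arg p|<\pi/3$ respectively. The functions $\phi_\pm$ have no real zeros, because the zeros of $\Ai$ are negative. Hence, up to factors bounded above and below on the real line,
\begin{equation}
|\phi_\pm(\lambda)|\asymp(1+|\lambda|)^{-1/4}\exp\left(\mp\frac{\sqrt2}3\,\mathrm{sgn}(\lambda)\,|\lambda|^{3/2}\right).
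\label{phibound}
\end{equation}
We also use \cite{dlmf,ldm}
\begin{equation}
\Ai(p)^2+\Bi(p)^2=\frac1{\pi^{3/2}}\int_0^\infty\frac{ds}{\sqrt s}\,e^{ps-s^3/12},\qquad
\int_{-\infty}^{+\infty}\frac{d\lambda}{2\pi}\frac1{\Ai(i\lambda)^2}=1 .
\label{modulus}
\end{equation}

Finally, $k$ is entire of order $1/2$, with $k(p)\simeq\sinh(\gamma\sqrt p)/\sqrt p$ at large $|p|$ in closed subsectors of $|\arg p|<\pi$. Its zeros are the points $-E_n$, where the $E_n$ are the Dirichlet eigenvalues of $-\partial_u^2+u$ on $[0,\gamma]$. Hadamard's theorem and the min-max principle give
\begin{equation}
k(p)=k(0)\prod_{n\ge1}\left(1+\frac p{E_n}\right),\qquad
\frac{\pi^2n^2}{\gamma^2}\le E_n\le\frac{\pi^2n^2}{\gamma^2}+\gamma .
\label{hadamard}
\end{equation}
In particular, $1/k$ decays faster than any power on vertical lines.

\end{document}
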